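\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lea}{\lessapprox}

\title{Lattice points in bodies of revolution with arbitrary axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The lattice point discrepancy of a smooth convex body in $\R^d$, dilated by $R$, is expected to be $O(R^{d-2})$ when $d\ge5$. G\"otze proved this for ellipsoids, and for bodies of revolution the exponent $d-2$ was known when the lattice is aligned with the axis. We obtain this exponent, for all $d\ge 5$, for convex bodies of revolution in any position and without any smoothness. The only hypothesis concerns the flatness of the two poles, and it is necessary. For analytic bodies of positive curvature other than ellipsoids we save a further power of $R$. The proof replaces the lattice sections, which need not exist, by thin slabs, and controls them with a height function on the space of lattices. In dimension four, for a coordinate axis, we reach the exponent $15/7$.
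\end{abstract}

\section{Introduction}

Given a compact convex set $\E\subset\R^d$ of positive volume $|\E|$ and a large number $R$, consider the discrepancy of the worst translate of $R\E$ and its exponent,
\[
 \mathcal E(R)=\sup_{v\in\R^d}\Big|\#\big(\Z^d\cap(R\E+v)\big)-R^d|\E|\Big|,
 \qquad
 \alpha_\E=\inf\{\alpha:\mathcal E(R)=O(R^\alpha)\}.
\]
We call $\E$ a \emph{smooth convex body} if its boundary is $C^\infty$ and has positive Gaussian curvature. For these bodies the main conjecture predicts $\mathcal E(R)=O(R^{d-2})$ if $d\ge5$ and $\alpha_\E\le d-2$ if $d=3,4$. The ball shows that one cannot ask for more. The general results, which are usually stated for $v=0$, remain far from this. Hlawka's exponent $d-2+2/(d+1)$ was lowered by M\"uller \cite{muller}, among others, and then by Guo \cite{guo} to
\[
 d-2+\frac{d^2+3d+8}{d^3+d^2+5d+4}\qquad(d\ge4),
\]
which is $2.346\ldots$ for $d=4$ and $3.268\ldots$ for $d=5$.

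Two classes of bodies for which more is known concern us here. The first is that of ellipsoids. The rational ones are classical, but the general case had to wait for Bentkus and G\"otze \cite{bentkusgotze} when $d\ge9$ and for the following result of G\"otze \cite{gotze}.

\begin{theorem*}
If $d\ge5$ then $\mathcal E(R)=O(R^{d-2})$ for every ellipsoid in $\R^d$.
\end{theorem*}

The second class, studied by Chamizo \cite{chamizo}, consists of the smooth convex bodies of revolution around a coordinate axis. Their lattice points lie in $O(R)$ balls of dimension $d-1$, and for $d\ge5$ the classical formula for each ball leads to the exponent $d-2$ (see also the survey \cite{ikkn}). For $d=3$ Chamizo obtained $11/8$ under a condition on the third derivative of the generatrix, which Chamizo and Pastor \cite{chamizopastor} removed for analytic boundaries. These arguments need the lattice to be compatible with the symmetry. After a generic rotation each spherical section contains at most one lattice point, and they give nothing.

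We show that no compatibility is needed. Put $n=d-1$. By a \emph{body of revolution} we mean a set $\E=L\E_f$, where $L\in\mathrm{GL}_d(\R)$ is arbitrary,
\[
 \E_f=\{(x,z)\in\R^n\times[0,1]:|x|\le f(z)\},
\]
and $f\ge0$ is continuous, concave and not identically zero. All ellipsoids are of this form, up to translation. We measure the flatness of the poles by
\[
 \gamma=\sup\{\beta\ge0: f(u)^n+f(1-u)^n=O(u^\beta)\text{ as }u\to0^+\}.
\]
Thus $\gamma=n/2$ for a smooth convex body.

\begin{theorem}\label{thm:main}
Let $\E\subset\R^d$ be a body of revolution with $d\ge5$. Then
\[
 \alpha_\E\le\max\{d-2,\ d-1-\gamma\}.
\]
In particular $\alpha_\E\le d-2$ whenever $\gamma\ge1$. If $\gamma<1$ and $L$ is the identity, then $\alpha_\E=d-1-\gamma$.
\end{theorem}

The generatrix may have corners and straight pieces. For a given generatrix, the bound $\alpha_\E\le d-2$ holds in every position if and only if $\gamma\ge1$.

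For the analytic bodies considered in \cite{chamizopastor} we can go below $d-2$. If a smooth convex body of revolution has analytic boundary, then $f^2$ is analytic on $[0,1]$, and $(f^2)'''$ vanishes identically only for ellipsoids. In the remaining cases let $\omega-3\ge0$ be the largest order of vanishing of $(f^2)'''$ on $[0,1]$. The number $\omega$ measures the contact between the boundary and a quadric with the same axis.

\begin{theorem}\label{thm:analytic}
Let $\E\subset\R^d$ be a smooth convex body of revolution with analytic boundary, and not an ellipsoid. Then
\[
 \alpha_\E\le 3-\min\Big\{\frac1{12},\frac1\omega\Big\}\quad\text{if }d=5,
 \qquad
 \alpha_\E\le d-2-\min\Big\{\frac17,\frac2\omega\Big\}\quad\text{if }d\ge6.
\]
\end{theorem}

Together with G\"otze's theorem, this proves the conjecture in its sharp form $\mathcal E(R)=O(R^{d-2})$ for all smooth convex bodies of revolution with analytic boundary and $d\ge5$. It also shows that, among them, only ellipsoids can have exponent $d-2$. The dependence on $\omega$ is real: at the end of \S\ref{s:slabs} we give bodies with $\alpha_\E\ge d-2-2/(\omega-1)$.

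We do not reach the conjecture below dimension five, and we have nothing new for $d=3$. For $d=4$, a coordinate axis and $v=0$, slicing and the recent bound of Bellotti and Kerr \cite{bellottikerr} for the sphere give the exponent $1+55/42=2.309\ldots$. We prove the following.

\begin{theorem}\label{thm:four}
If $\E=\E_f\subset\R^4$ is a smooth convex body, then $\alpha_\E\le15/7$.
\end{theorem}

Let us describe the method. We detect the inequality $|x|^2\le R^2f(z/R)^2$ by a Fourier integral and cut the resulting sum into slabs of width about one, transversal to the axis. The lattice points of a slab do not form a lattice, but the phase on the slab is essentially a quadratic polynomial whose quadratic part has rank $n$. A Weyl step, as in \cite{gotze}, bounds this sum by the height of a lattice in $\R^{2d}$. We average the height with the system of inequalities of Eskin, Margulis and Mozes \cite{emm}, which was applied to nondegenerate theta sums by Buterus, G\"otze, Hille and Margulis \cite{bghm}. The point is that the resulting exponent depends only on the rank. Hence a slab costs no more than a ball of dimension $n$, and $n=4$ is enough. For Theorem~\ref{thm:analytic} we use thicker slabs. The osculating quadric then changes from slab to slab, and this gives a second average, over a copy of $\mathrm{SL}_2(\R)$ commuting with the first.

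The symbols $\ll$, $\gg$ and $\asymp$ have their usual meaning, and $e(t)=e^{2\pi it}$. We fix a small $\epsilon>0$, put $Y=R^\epsilon$, and write $A\lea B$ if $A\ll Y^CB$ with $C$ independent of $\epsilon$. Implied constants may depend on $\E$, on $\epsilon$ and on the order of any derivative involved. We also fix a nonnegative $b\in C_0^\infty((-1,1))$ with $\sum_{j\in\Z}b(z-j)=1$, so that $\int b=1$.

\section{The exponential sum}

Let $\Gamma=L^{-1}\Z^d$, and for a bounded compactly supported function $G$ put
\[
 D(G)=\sup_v\Big|\sum_{p\in\Gamma+v}G(p)-|\det L|\int G\Big|.
\]
Then $\mathcal E(R)=D(\mathbf 1_{R\E_f})$. We shall work with functions $w(z)\mathbf 1_{|x|^2\le\rho(z)}$, where $w$ and $\rho$ are smooth and real, $0\le w\le1$, $w$ is supported in an interval of length $O(R)$, and $\rho\ll X^2$ on that interval. Let $W:\R^n\to[0,1]$ be a fixed product of smooth compactly supported functions of one variable, such that $W(x/X)=1$ whenever $|x|^2\le\rho(z)$. Define
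\[
 S(t)=\sum_{(x,z)\in\Gamma+v}W(x/X)\,w(z)\,e\Big(\frac t2\big(|x|^2-\rho(z)\big)\Big),
 \qquad
 I(\tau)=\sup_v\frac1\tau\int_\tau^{2\tau}|S(t)|\,dt.
\]

\begin{proposition}\label{pr:fourier}
Assume that $Y\ll X\ll R$ and $X\ll P\ll R^2$, and that $w^{(k)}\ll Y^{-k}$ and $\rho^{(k)}\ll PY^{1-k}$ on the support of $w$ for all $k\ge1$. Then for $1/P\le T\le R$,
\[
 D\big(w(z)\mathbf 1_{|x|^2\le\rho(z)}\big)\lea 1+\frac{X^{n-2}}T\int w+\sup_{(YP)^{-1}\le\tau\le YT}I(\tau).
\]
\end{proposition}

\begin{proof}
Write $u=(|x|^2-\rho(z))/2$. Take a smooth non-increasing $\chi$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$, and set $\chi_\pm(u)=\chi(Tu\mp1)$. Then $\chi_-\le\mathbf 1_{u\le0}\le\chi_+$. For fixed $z$, the points $x\ll X$ with $|u|\le2/T$ fill a volume $O(X^{n-2}/T)$. It is therefore enough to bound $D(W(x/X)w(z)\chi_\pm(u))$.

Let $\tau_0=(YP)^{-1}$, and let $\phi$ be a Schwartz function with $\widehat\phi=1$ on $[-1,1]$. Split $\chi_\pm=\chi_0+\psi$, where $\chi_0$ is the convolution of $\chi_\pm$ with $\tau_0\phi(\tau_0\,\cdot)$. We have $\chi_0^{(k)}\ll\tau_0^k$, and the partial derivatives of $\tau_0u$ of order $k\ge1$ are $O(Y^{-k})$. Hence those of $W(x/X)w(z)\chi_0(u)$ are also $O(Y^{-k})$. By Poisson summation, with $k$ large, this function contributes $O(1)$.

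The transform $\widehat\psi(t)$ vanishes for $|t|\le\tau_0$ and is $O(|t|^{-1}(1+|t|/T)^{-k})$ for every $k$. The sum of $W(x/X)w(z)\psi(u)$ over $\Gamma+v$ equals $\int\widehat\psi(t)S(t)\,dt$. The range $|t|>YT$ is negligible and $S(-t)=\overline{S(t)}$, so a dyadic subdivision gives the stated bound for this sum. The corresponding term $|\det L|\int$ is the mean of the sum over $v\in\R^d/\Gamma$, and obeys the same bound.
\end{proof}

Theorem~\ref{thm:main} rests on the following estimate for one thin slab.

\begin{theorem}\label{thm:s1}
Let $n\ge4$ and $1\ll X\ll R$. Suppose that $w$ is supported in an interval of length $O(Y)$, on which $w'\ll1$ and the oscillation of $\rho'$ is $O(\Delta)$. Then for $R^{-3}\le\tau\le Y$,
\[
 I(\tau)\lea(1+\tau\Delta)\big(X^{n-2}+\tau^{-n/2}\big).
\]
\end{theorem}

\begin{proof}[Deduction of Theorem~\ref{thm:main}]
Let $F(z)=Rf(z/R)$, and take $0\le\beta\le1$ with $f(u)^n+f(1-u)^n\ll u^\beta$. We must show that $\mathcal E(R)\lea R^{n-\beta}$.

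Take a smooth partition of unity on $[0,R]$, dyadic towards both ends. Two of its members are supported within distance $O(Y)$ of the poles, and they contribute trivially $\lea R^{n-\beta}$. Each of the other $O(\log R)$ members $w$ has a scale $h$ with $10Y\le h\le R$. It satisfies $w^{(k)}\ll h^{-k}$ and is supported in an interval $J$ of length at most $h$, whose distance to $\{0,R\}$ lies between $h$ and $O(h)$.

Let $X$ be a value of $F$ on $J$ and put $P=X^2/h$. By concavity $X\gg h$, and within distance $h/2$ of $J$ we have $F\asymp X$ and $F'\ll X/h$, with $F'$ monotone (we use right derivatives). Thus both the size and the total variation of $(F^2)'$ are $O(P)$ there.

For the indices $j$ with $jY$ within $2Y$ of $J$, let $\lambda_j$ be the tangent line to $F^2$ at $jY$. Let $\delta_j$ be the maximum of $|F^2-\lambda_j|$ on $|z-jY|\le2Y$, and let $\Delta_j$ be the variation of $(F^2)'$ on $|z-jY|\le3Y$. Then $\sum_j\Delta_j\ll P$. With $b_j(z)=b(z/Y-j)$, the smooth functions
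\[
 \rho_\pm=\sum_jb_j\cdot(\lambda_j\pm\delta_j)
\]
satisfy $\rho_-\le F^2\le\rho_+$ on $J$. On the part of $J$ where $b_j\ne0$ we have $\rho_\pm-\lambda_j=\sum_{|i-j|\le1}b_i\cdot(\lambda_i-\lambda_j\pm\delta_i)$, and consequently
\[
 (\rho_\pm-\lambda_j)^{(k)}\ll\Delta_jY^{1-k}\qquad(k\ge0).
\]
Replacing $F^2$ by $\rho_\pm$ changes the weighted volume by $O(X^{n-2}Y^2P)$. We now apply Proposition~\ref{pr:fourier} to $\rho_\pm$ with $T=1$, and Theorem~\ref{thm:s1} to each weight $wb_j$. For $(YP)^{-1}\le\tau\le Y$ this gives
\[
 I(\tau)\lea(h+\tau P)\big(X^{n-2}+\tau^{-n/2}\big)\lea(h+P)X^{n-2}+hP^{n/2}\ll X^n/h,
\]
because $h\ll X$ and $n\ge4$. So $w$ contributes $\lea X^n/h\ll R^n(h/R)^\beta/h\le R^{n-\beta}$.

For the last assertion let $L$ be the identity, and extend $f$ by zero. The counting function is periodic in $v$, and its Fourier coefficient at $(0,\dots,0,1)$ has modulus proportional to $R^d|\widehat{f^n}(R)|$. If $\mathcal E(R)\ll R^{d-1-\beta}$ with $0<\beta<1$, then $\widehat{f^n}(\xi)\ll|\xi|^{-1-\beta}$. Hence $f^n$ is H\"older continuous of order $\beta$ on $\R$, and $\gamma\ge\beta$.
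\end{proof}

Now let $\E$ be a smooth convex body. Near a pole, $\partial\E_f$ is a graph $z=\Psi(|x|^2)$ with $\Psi$ smooth and $\Psi'(0)\ne0$. So $f^2$ extends to a smooth function $\rho_0$ near $[0,1]$, with simple zeros at $0$ and $1$, and $\rho_0$ is analytic if the boundary is. Take a cutoff $w_0$ equal to one on $[0,1]$ and supported in a sufficiently small neighbourhood of it. With
\begin{equation}\label{eq:smooth}
 X=P=R,\qquad\rho(z)=R^2\rho_0(z/R),\qquad w(z)=w_0(z/R),
\end{equation}
Proposition~\ref{pr:fourier} reads
\begin{equation}\label{eq:red}
 \mathcal E(R)\lea R^{d-2}T^{-1}+\sup_{(YR)^{-1}\le\tau\le YT}I(\tau).
\end{equation}
From here on we write $\tau_1=\min\{1,\tau\}$.

\begin{theorem}\label{thm:s2}
Under the hypotheses of Theorem~\ref{thm:analytic}, with the choice \eqref{eq:smooth} and $(YR)^{-1}\le\tau\le R$,
\[
 I(\tau)\lea R^{d-2}\tau_1^{n/2-2}\Big((\tau R^2)^{-1/\max\{\omega,12\}}+(\tau/R)^{1/6}\Big).
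\]
\end{theorem}

\begin{theorem}\label{thm:s3}
Under the hypotheses of Theorem~\ref{thm:four}, with the choice \eqref{eq:smooth} and $(YR)^{-1}\le\tau\le1$, we have $I(\tau)\lea R^{15/7}$.
\end{theorem}

Theorem~\ref{thm:analytic} follows from \eqref{eq:red} with $T=R^{1/7}$. Indeed, the first term in Theorem~\ref{thm:s2} is largest at $\tau=(YR)^{-1}$ if $n=4$ and at $\tau=1$ if $n\ge5$, and the second is $\lea R^{d-2-1/7}$. Theorem~\ref{thm:four} follows with $T=R^{-1/7}$. It remains to prove Theorems~\ref{thm:s1}, \ref{thm:s2} and~\ref{thm:s3}.

\section{Weyl step}

For a subgroup $\Pi$ of a Euclidean lattice $\Lambda$, let $|\Pi|$ be its covolume in the subspace that it spans, with $|\{0\}|=1$. We define the \emph{height} of $\Lambda$ as
\[
 H(\Lambda)=\max_{\Pi}|\Pi|^{-1/2}\ge1.
\]
Let $\Gamma^*$ be the dual lattice of $\Gamma$. For $X,Z>0$ and $t,s\in\R$ we denote by $H(X,t;Z,s)$ the height of the unimodular lattice
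\[
 \Lambda(X,t;Z,s)=\Big\{\Big(\frac xX,\,X(k+tx),\,\frac zZ,\,Z(m+sz)\Big):(x,z)\in\Gamma,\ (k,m)\in\Gamma^*\Big\}\subset\R^{2d}.
\]

\begin{proposition}\label{pr:weyl}
Let $G$ be smooth and supported in a fixed ball of $\R^d$, with derivatives $O(1)$ up to order $2d+1$. Uniformly in $v\in\R^d$ and $\xi\in\R$,
\[
 \sum_{(x,z)\in\Gamma+v}G\Big(\frac xX,\frac zZ\Big)e\Big(\frac t2|x|^2+\frac s2z^2+\xi z\Big)\ll(X^nZ)^{1/2}H(X,t;Z,s).
\]
\end{proposition}

\begin{proof}
Expand the squared modulus and fix the difference $(x',z')\in\Gamma$ of the two points, so that $x'\ll X$ and $z'\ll Z$. Up to a constant, the phase in the remaining variable is $tx'\cdot x+sz'z$. By Poisson summation the inner sum is
\[
 \ll X^nZ\sum_{(k,m)\in\Gamma^*}\big(1+X|k+tx'|+Z|m+sz'|\big)^{-2d-1}.
\]
The squared modulus is therefore $\ll X^nZ\sum_{p\in\Lambda}(1+|p|)^{-2d-1}$, where $\Lambda=\Lambda(X,t;Z,s)$. If $\mu_i$ are the successive minima of $\Lambda$, the number of its points with $|p|\le r$ is
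\[
 \ll\prod_i(1+r/\mu_i)\ll r^{2d}\prod_{\mu_i<1}\mu_i^{-1}\le r^{2d}H(\Lambda)^2\qquad(r\ge1).
\]
Summing over dyadic values of $r$ completes the proof.
\end{proof}

\section{The function $H$}

We begin with some pointwise bounds.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item[(a)] $H(X,t;1,s)\asymp H(X,t;1,s')$ if $s-s'\ll1$.
\item[(b)] $H(X,t;Z,s)\le(X'/X)^{n/2}Z^{1/2}H(X',t;1,s)$ if $X'\ge X$ and $Z\ge1$.
\item[(c)] $H(1/\tau_1,t;1,s)\ll1$ if $\tau\le t\le2\tau$ and $s\ll1+\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
A linear map $g$ changes covolumes by at most the largest norm of the exterior powers of $g^{\pm1}$. This gives (a) and (b). For (c) it suffices to show that a vector of length less than a small constant $\eta$ must vanish. If $\tau\ge1$, its coordinates $(x,z)\in\Gamma$ are $O(\eta)$, hence zero, and then the same happens to $(k,m)\in\Gamma^*$. If $\tau<1$, we have $tx\ll\eta$ and $sz\ll\eta$, so $(k,m)$ is $O(\eta)$ and vanishes. The second coordinate then gives $x\ll\eta$, so $(x,z)$ vanishes too.
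\end{proof}

To obtain mean values, let $\mathrm{SL}_2(\R)$ act on $V=(\R^2)^j\oplus\R^l$, in the standard way on each plane and trivially on $\R^l$. Put $\kappa=\max\{0,j/2-2\}$. The elements $g(r,t):(x,k)\mapsto(x/r,\,r(k+tx))$ satisfy
\begin{equation}\label{eq:law}
 g(r,t)\,g(r',t')=g(rr',\,t'+t/r'^2).
\end{equation}

\begin{lemma}\label{lem:vector}
There is a constant $C\ge1$, depending only on $V$, such that for $r\ge1$ and every nonzero $p\in\bigwedge^iV$,
\[
 \int_0^1|g(r,t)p|^{-1/2}\,dt\le Cr^\kappa|p|^{-1/2}.
\]
\end{lemma}

\begin{proof}
The weights of $\bigwedge^iV$ lie in $[-j,j]$, whatever the value of $l$. Hence it is a direct sum of representations $\mathrm{Sym}^m(\R^2)$ with $m\le j$. Keeping only the largest component of $p$, we may assume that $p$ lies in one of them, and the case $m=0$ is trivial.

Over $\mathbb C$ we can factor $p=p_1\cdots p_m$ with $p_a\in\mathbb C^2$. The group acts on each factor, and by compactness the norm of such a product is comparable to the product of the norms. By H\"older's inequality it suffices to prove that
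\[
 \int_0^1\big(|x|/r+r|k+tx|\big)^{-m/2}\,dt\ll r^\kappa
\]
for unit vectors $(x,k)\in\mathbb C^2$. If $|x|\le1/4$ the integrand is bounded. Otherwise it is $\ll(1/r+r|t-t_0|)^{-m/2}$ with $t_0=-\Re(k/x)$. The integral is then $O(1)$ for $m\le2$ and $O(r^{m/2-2})$ for $m\ge3$.
\end{proof}

The passage from one vector to the height follows \cite[\S5]{emm}. When $l=0$ and $j\ge5$ a sharper statement is proved in \cite{bghm}. We need $l>0$ and also the values $j=1$ and $j=4$, so we give the argument.

\begin{proposition}\label{pr:mean}
Uniformly in the unimodular lattice $\Lambda\subset V$, in $t_0\in\R$ and in $r\gg r'>0$,
\[
 r'^2\int_{|t-t_0|\le r'^{-2}}H\big(g(r,t)\Lambda\big)\,dt\ll(r/r')^{\kappa+\epsilon}H\big(g(r',t_0)\Lambda\big).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:law} we may take $r'=1$ and $t_0=0$. Let $N=\dim V$, and let $H_i$ be the maximum of $|\Pi|^{-1/2}$ over the subgroups of rank $i$, so that $H_0=H_N=1$. Fix $r_0\ge2$ with $r_0^\epsilon\ge2C$. Choose $K$ so that the maps $g(r_0,t)$ with $0\le t\le1$ change every $|\Pi|^{-1/2}$ by a factor at most $K$. We claim that for $0<i<N$,
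\begin{equation}\label{eq:system}
 \int_0^1H_i\big(g(r_0,t)\Lambda\big)\,dt\le Cr_0^\kappa H_i(\Lambda)+K^2\max_{1\le a\le\min\{i,N-i\}}\big(H_{i+a}(\Lambda)H_{i-a}(\Lambda)\big)^{1/2}.
\end{equation}
Let $\Pi$ be a primitive subgroup attaining $H_i(\Lambda)$. If no other primitive $\Pi'$ of rank $i$ has $|\Pi'|^{-1/2}\ge K^{-2}H_i(\Lambda)$, then $g(r_0,t)\Pi$ attains the maximum for all $t$, and Lemma~\ref{lem:vector} applies. If there is such a $\Pi'$, we use the inequality $|\Pi\cap\Pi'|\,|\Pi+\Pi'|\le|\Pi|\,|\Pi'|$ of \cite[Lemma~5.6]{emm}. It gives $H_i^2\le K^2H_{i+a}H_{i-a}$ at $\Lambda$ for some $a\ge1$, while the integrand is at most $KH_i(\Lambda)$. This proves \eqref{eq:system}.

Put $\Phi=\sum_i\eta^{i(N-i)}H_i$ with $0<\eta<1$. Then $\eta^{i(N-i)}(H_{i+a}H_{i-a})^{1/2}\le\eta^{a^2}\Phi$. Choosing $\eta=(NK^2)^{-1}$, we get $\Phi\asymp H$ and
\[
 \int_0^1\Phi\big(g(r_0,t)\Lambda\big)\,dt\le2Cr_0^\kappa\Phi(\Lambda)\le r_0^{\kappa+\epsilon}\Phi(\Lambda).
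\]
Iterate this $M$ times. By \eqref{eq:law}, $g(r_0,t_M)\cdots g(r_0,t_1)=g(r_0^M,t_1+\theta)$, where $0\le\theta\le1/3$ does not depend on $t_1$. Hence
\[
 \int_{1/3}^1\Phi\big(g(r_0^M,t)\Lambda\big)\,dt\le r_0^{M(\kappa+\epsilon)}\Phi(\Lambda).
\]
The same inequality for $g(1,-2/3)\Lambda$ and $g(1,-4/3)\Lambda$ covers the rest of $[-1,1]$. Finally choose $M\ge0$ with $r_0^M\asymp r$.
\end{proof}

The lattice $\Lambda(X,t;Z,s)$ is obtained from $\Gamma\times\Gamma^*$ by two commuting actions of this kind: $g(X,t)$ acts on the $n$ planes $(x_i,k_i)$ and $g(Z,s)$ acts on the plane $(z,m)$. We use them in turn.

\begin{proposition}\label{pr:t}
Let $n\ge4$, $1\ll X\ll R$, $c\ll1$ and $c'\ll1+\tau$. Then
\[
 \frac1\tau\int_\tau^{2\tau}H(X,t;1,ct+c')\,dt\lea(X\tau_1)^{n/2-2}+(X\tau_1)^{-n/2}.
\]
\end{proposition}

\begin{proof}
If $X\tau_1<1$ this follows from parts (b) and (c) of Lemma~\ref{lem:basic}. Otherwise cover $[\tau,2\tau]$ by $O(\tau/\tau_1^2)$ intervals of radius $\tau_1^2$ with centres $t_0\in[\tau,2\tau]$. On each of them, part (a) allows us to replace $ct+c'$ by $s=ct_0+c'$. Apply Proposition~\ref{pr:mean} to $\Lambda(1,0;1,s)$ with $j=n$, $r=X$ and $r'=1/\tau_1$. The height on its right hand side is bounded, by part (c).
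\end{proof}

When $X=R$ and $\tau\ge(YR)^{-1}$, the second term in Proposition~\ref{pr:t} can be dropped.

\begin{proposition}\label{pr:s}
Let $n\ge4$, $(YR)^{-1}\le\tau\le R$, $1\ll Z\ll R$, $Z^{-2}\ll\sigma\ll\tau$ and $c\ll1$. Then
\[
 \frac1{\tau\sigma}\int_\tau^{2\tau}\int_{|s-ct|\le\sigma}H(R,t;Z,s)\,ds\,dt\lea(R\tau_1)^{n/2-2}\big(1+\sigma^{-1/4}\big).
\]
\end{proposition}

\begin{proof}
For fixed $t$ we use Proposition~\ref{pr:mean} with $j=1$, so that $\kappa=0$, and with $r=Z$. If $\sigma\le1$ take $r'=\sigma^{-1/2}$. By Lemma~\ref{lem:basic}(b), the mean over $s$ is
\[
 \lea H(R,t;\sigma^{-1/2},ct)\le\sigma^{-1/4}H(R,t;1,ct).
\]
If $\sigma>1$ take $r'=1$ on each of the intervals $|s-ct-c'|\le1$, where $c'\ll\sigma$ is an integer. The mean over $s$ is then $\lea\sigma^{-1}\sum_{c'}H(R,t;1,ct+c')$. In both cases Proposition~\ref{pr:t} finishes the proof.
\end{proof}

\section{The estimate on slabs}\label{s:slabs}

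\begin{proof}[Proof of Theorem~\ref{thm:s1}]
Let $\lambda$ be a tangent line to $\rho$ at a point of the given interval, and put $u_t(z)=w(z)e(-t(\rho(z)-\lambda(z))/2)$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
\[
 \|\widehat{u_t}\|_1\ll\|u_t\|_2+\|u_t'\|_2\lea1+\tau\Delta.
\]
On the support of $w$ we write $1$ as a sum of $O(Y)$ integer translates of $b$, and we expand $u_t$ by Fourier inversion. Proposition~\ref{pr:weyl}, which is uniform in the translation and in the linear term, gives
\[
 S(t)\lea(1+\tau\Delta)X^{n/2}H(X,t;1,0).
\]
Now apply Proposition~\ref{pr:t} with $c=c'=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:s2}]
As in \cite{chamizopastor}, we subdivide dyadically towards the zeros of a third derivative, in our case $\rho_0'''$. We stop at distance $\ell_0=(\tau R^2)^{-1/\omega}\ge1/R$. This splits $w_0$ into $O(\log R)$ smooth pieces. Each is supported in an interval $J$ of some length $\ell$ and has $k$-th derivative $O(\ell^{-k})$. Let $J'$ be the concentric interval of triple length. The pieces of the \emph{first kind} contain a zero and have $\ell_0\le\ell\ll\ell_0$. Those of the \emph{second kind} have $\ell_0\ll\ell\ll1$, and on $J'$ they satisfy
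\[
 |\rho_0'''|\asymp\mu,\qquad\rho_0^{(k)}\ll\mu\ell^{3-k}\quad(k\ge3),\qquad\text{where }\ell^{\omega-3}\ll\mu\ll1.
\]
For the first kind we set $\mu=1$, so that the upper bounds still hold.

Fix a piece and let $S_J(t)$ be its contribution to $S(t)$. Suppose that $1\ll Z\le\ell R$ and $\tau\mu Z^3\ll R$. Insert $1=Z^{-1}\int b((z-y)/Z)\,dy$ and expand $\rho$ to second order at $y$. The remainder in the phase, as a function of $(z-y)/Z$, has bounded derivatives of all orders. We include it in the amplitude, and Proposition~\ref{pr:weyl} yields
\begin{equation}\label{eq:SJ}
 S_J(t)\ll R^{n/2}Z^{-1/2}\int_{y/R\in J'}H\big(R,t;Z,-t\rho''(y)/2\big)\,dy.
\end{equation}

For a piece of the first kind take $Z=1$. Since $\rho''\ll1$, Proposition~\ref{pr:t} shows that it contributes $\lea R^{n-1}\tau_1^{n/2-2}\ell_0$ to $I(\tau)$, which is acceptable.

For a piece of the second kind put $N=\tau R^2\mu\ell^3$, so that $N\gg\tau R^2\ell^\omega\gg1$. Take
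\[
 Z\asymp\ell RN^{-1/3}=\big(R/(\tau\mu)\big)^{1/3}\gg1,\qquad\sigma\asymp\tau\mu\ell.
\]
The variable $s=-t\rho''(y)/2$ is monotone in $y$, with $|ds/dy|\asymp\sigma/(\ell R)$. If the constant in $\sigma$ is large enough, $s$ stays in an interval $|s-ct|\le\sigma$ with $c\ll1$ independent of $t$. Moreover $\sigma Z^2\asymp N^{1/3}\gg1$. By \eqref{eq:SJ} and Proposition~\ref{pr:s}, the piece contributes
\[
 \lea R^{n-1}\tau_1^{n/2-2}\,\ell Z^{-1/2}\big(1+\sigma^{-1/4}\big)\ll R^{n-1}\tau_1^{n/2-2}\big((\tau/R)^{1/6}+\ell N^{-1/12}\big).
\]
Finally, $\ell N^{-1/12}\ll\ell^{1-\omega/12}(\tau R^2)^{-1/12}$. This is $O((\tau R^2)^{-1/12})$ if $\omega\le12$ and $O(\ell_0)$ if $\omega>12$.
\end{proof}

We now give the examples announced in the introduction. For even $\omega\ge4$, the body $|x|^2+z^2+z^\omega\le1$ satisfies, after a translation and a dilation, the hypotheses of Theorem~\ref{thm:analytic} with this value of $\omega$. Let $Z=\eta R^{1-2/(\omega-1)}$. By the pigeonhole principle, for some integer $M\in[R^2,2R^2]$ there are $\gg R^{d-3}Z$ points of $\Z^d$ with $|x|^2+z^2=M$ and $|z|\le Z$. All of them enter the dilated body while the square of the dilation runs through $[M,\,M+Z^\omega M^{1-\omega/2}]$. Meanwhile the volume grows only by $O(\eta^{\omega-1}R^{d-3}Z)$. Taking $\eta$ small, we conclude that $\alpha_\E\ge d-2-2/(\omega-1)$.

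\section{Diophantine approximation in dimension four}

For $n=3$ a slab costs $R^{3/2}$ instead of $R$, so we need cancellation between different slabs. When $\Gamma=\Z^4$ we can obtain some, because the sum factors as
\[
 S(t)=\theta(t)U(t),\qquad U(t)=\sum_zw(z)e\big(t\varphi(z)\big),\qquad\varphi=-\rho/2.
\]
Here $z$ runs over a translate of $\Z$ and $\theta$ is a product of three quadratic sums in one variable.

By Dirichlet's theorem $t=a/q+\beta$ with $(a,q)=1$, $q\le R$ and $|\beta|\le(qR)^{-1}$. The lattice $g(R,t)\Z^2$ contains the primitive vector $(q/R,Rq\beta)$. Its length is at most $\sqrt2$, and therefore comparable to that of the shortest vector. The proof of Proposition~\ref{pr:weyl}, in one variable, gives the classical bound
\begin{equation}\label{eq:theta}
 \theta(t)\ll R^3q^{-3/2}\big(1+R^2|\beta|\big)^{-3/2}.
\end{equation}

If $z_0$ is the height of the equator, then $|\varphi'(z)|\asymp|z-z_0|$ on the support of $w$. For $(YR)^{-1}\le\tau\le1$ it follows that
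\begin{equation}\label{eq:pairs}
 \#\{(z,z'):|\varphi(z)-\varphi(z')|\le2/\tau\}\ll\sum_z\Big(1+\frac{\tau^{-1}}{1+|z-z_0|}\Big)\lea R.
\end{equation}
Majorizing $[\tau,2\tau]$ by a nonnegative function whose Fourier transform is supported in $[-1/\tau,1/\tau]$, we deduce
\begin{equation}\label{eq:L2}
 \int_\tau^{2\tau}|U(t)|^2\,dt\lea\tau R.
\end{equation}

It remains to limit the concentration of $U$ near fractions with small denominator. The next result does this with the divisor bound. Its first part is in the spirit of Gallagher's larger sieve, and its second part in that of the divisibility argument in \cite[\S6]{chamizopastor}.

\begin{proposition}\label{pr:farey}
Let $(YR)^{-1}\le\tau\le1$, $1\le Q\le R$, $A=Q\tau\gg1$ and $|\beta|\le(QR)^{-1}$. Put $Z=\min\{Q,(R/\tau)^{1/3}\}$. Then
\[
 \Sigma:=\sum_{Q\le q<2Q}\ \sum_{a\asymp A}|U(a/q+\beta)|^2\lea AR^2\min\{1/\tau,\ Q/Z\}.
\]
\end{proposition}

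\begin{proof}
For the first bound, split the range of $z$ into $O(R/A)$ intervals of length $A$ and apply the Cauchy--Schwarz inequality. Sum over $a$ by Poisson's formula, using a nonnegative majorant whose Fourier transform is supported in $[-1/A,1/A]$. We get $\Sigma\ll R\mathcal T$, where $\mathcal T$ counts the triples $(z,z',q)$ such that $|z-z'|\le A$ and some multiple of $q$ lies within $2/\tau$ of $\varphi(z)-\varphi(z')$. The zero multiple accounts for $\lea QR$ triples, by \eqref{eq:pairs}. For each of the $O(RA)$ pairs, the nonzero multiples leave $\lea1/\tau$ values of $q$, by the divisor bound. Hence $\Sigma\lea QR^2=AR^2/\tau$.

For the second bound, insert $1=Z^{-1}\int b((z-y)/Z)\,dy$ in $U(t)$, with $t=a/q+\beta$, and apply the Cauchy--Schwarz inequality in $y$. If $b_*$ is the autocorrelation of $b$, this gives
\[
 |U(t)|^2\ll\frac RZ\sum_{z,z'}b_*\Big(\frac{z-z'}Z\Big)w(z)w(z')\,e\big(t\varphi(z)-t\varphi(z')\big).
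\]
Write $z=y+h$ and $z'=y-h$, where $y$ now takes $O(R)$ values in a translate of $\frac12\Z$. Since $\tau Z^3\le R$, the phase is $2t\varphi'(y)h$ plus a function of $h/Z$ with bounded derivatives. Apply Poisson summation in $h$. As $q\beta\varphi'(y)\ll1$ and $Z\le Q$, we obtain
\[
 |U(t)|^2\ll R\sum_y\sum_{m\in\Z}\Big(1+\frac ZQ\,|2a\varphi'(y)-mq|\Big)^{-2}.
\]
Fix $a$ and sum over $q$. For each $y$, the terms with $m\ne0$ add up to $\lea Q/Z$, as one sees by grouping them according to the product $mq$. The terms with $m=0$, summed over $q$ and $y$, give
\[
 \ll Q\sum_y(1+Z\tau|y-z_0|)^{-2}\ll Q\big(1+(Z\tau)^{-1}\big)\lea QR/Z.
\]
Therefore $\Sigma\lea AR^2Q/Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:s3}]
If $a=0$ then $\theta(t)\ll\tau^{-3/2}\lea R^{3/2}$, and by \eqref{eq:L2} these values of $t$ contribute $\lea R^2$. Divide the remaining $t\in[\tau,2\tau]$ into $O(\log^2R)$ sets $\mathfrak M$ on which $Q\le q<2Q$ and $B\le1+R^2|\beta|<2B$. On such a set $a\asymp A=Q\tau$, so its measure is $O(AQB/R^2)$. By \eqref{eq:theta} and the Cauchy--Schwarz inequality, its contribution $I_{\mathfrak M}$ to $I(\tau)$ satisfies
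\[
 I_{\mathfrak M}^2\ll\frac{R^4}{AB^2}\int_{\mathfrak M}|U(t)|^2\,dt.
\]
We bound the integral either by \eqref{eq:L2} or by integrating Proposition~\ref{pr:farey} over $\beta\ll B/R^2$. The result is
\[
 I_{\mathfrak M}^2\lea R^4\min\{R/Q,\ 1/\tau,\ Q/Z\}.
\]
If $Z=Q$ the minimum is at most $1$. Otherwise $Z^3=R/\tau$, and the minimum is at most
\[
 \big((R/Q)^3\,\tau^{-1}\,(Q/Z)^3\big)^{1/7}=R^{2/7}.
\]
In both cases $I_{\mathfrak M}\lea R^{15/7}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bellottikerr}
C.~Bellotti and B.~Kerr, On the Gauss sphere problem, arXiv:2610.29636 (2026).

\bibitem{bentkusgotze}
V.~Bentkus and F.~G\"otze, On the lattice point problem for ellipsoids, \emph{Acta Arith.} 80 (1997), 101--125.

\bibitem{bghm}
P.~Buterus, F.~G\"otze, T.~Hille and G.~Margulis, Distribution of values of quadratic forms at integral points, \emph{Invent. Math.} 227 (2022), 857--961.

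\bibitem{chamizo}
F.~Chamizo, Lattice points in bodies of revolution, \emph{Acta Arith.} 85 (1998), 265--277.

\bibitem{chamizopastor}
F.~Chamizo and C.~Pastor, Lattice points in bodies of revolution II, arXiv:1709.08593 (2017).

\bibitem{emm}
A.~Eskin, G.~Margulis and S.~Mozes, Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture, \emph{Ann. of Math.} 147 (1998), 93--141.

\bibitem{gotze}
F.~G\"otze, Lattice point problems and values of quadratic forms, \emph{Invent. Math.} 157 (2004), 195--226.

\bibitem{guo}
J.~Guo, On lattice points in large convex bodies, \emph{Acta Arith.} 151 (2012), 83--108.

\bibitem{ikkn}
A.~Ivi\'c, E.~Kr\"atzel, M.~K\"uhleitner and W.~G.~Nowak, Lattice points in large regions and related arithmetic functions: recent developments in a very classic topic, arXiv:math/0410522 (2004).

\bibitem{muller}
W.~M\"uller, Lattice points in large convex bodies, \emph{Monatsh. Math.} 128 (1999), 315--330.

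\end{thebibliography}

\end{document}
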